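\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\grd}{grid}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title{$c^3$-Locally Testable Codes from Cayley Expanders and Arbitrary Good Base Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy
\maketitle

\begin{abstract}
A code is locally testable if the distance of a word from the code is controlled by the number of short parity checks it violates. Such codes are known to exist with rate close to $1$, linear distance and constant locality. Earlier proofs rely either on robustly testable tensor codes or on lossless expanders with group symmetry. In this work, we give a short proof that needs neither. It uses bounded-degree Cayley expanders and two base codes about which nothing is assumed except rate and distance. Soundness follows from erasure correction, a two-out-of-three bit flip, and a double count.
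\end{abstract}

\section{Introduction}
\label{sec:introduction}

Linear codes with constant rate and linear distance have been known since Gilbert and Varshamov \cite{gilbert,varshamov}, and a greedy choice is enough to find them. A locally testable code (LTC) \cite{goldreichsudan} has to meet a further demand. It needs parity checks of low weight such that a word far from the code violates proportionally many of them. Random sparse checks fail to do this \cite{bhr}. A family of LTCs whose rate, relative distance and locality are all constant is called a family of $c^3$-LTCs.

The first $c^3$-LTCs are due to Dinur, Evra, Livne, Lubotzky and Mozes \cite{dellm} and to Panteleev and Kalachev \cite{pk}. The proofs known to us take one of two routes, and each route has an ingredient beyond spectral expansion. The first uses Tanner codes whose local codes are robustly testable \cite{dellm,pk,dellm2,goldreich,lz}. For a tensor product of two base codes, this property does not follow from distance \cite{valiant}, so it requires a theorem of its own \cite{dsw,kp,dhlv,crs}. The second route, found by Lin and Hsieh \cite{lh} and reworked by Cohen et al.\ \cite{clrtt}, has no base codes. It requires lossless expanders \cite{crvw} that carry a free group action. In this work, we show that both ingredients can be dropped.

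\subsection{Main results and technical tools}

We give a new proof of the main theorem of \cite{lh}: there are explicit binary $c^3$-LTCs of every rate below $1$. The only substantial result we import is the existence of bounded-degree Cayley expanders.

Our code is a Tanner code \cite{tanner,ss} in which every bit lies on two \emph{rows} and three \emph{columns}. The rows and columns fit together into matrices of constant size, called \emph{grids}. If few lines of a grid are violated, erasure correction repairs the grid, so its rows and columns agree on which bits are wrong. If a violated row lies in two such grids, then two of the three columns through some bit ask for that bit to be flipped. The flip lowers the total distance of the columns from their base code. A short count shows that such a row exists whenever the set of violated lines is small and nonempty.

Several ideas are borrowed. The commuting left and right multiplications come from \cite{be,dellm,pk}. Choosing the second expander much stronger than the inverse degree of the first is the idea of Lin and Hsieh \cite{lh}. Tanner codes with three or more local views per bit were studied in \cite{bh,bmz}, bit flipping on expanders in \cite{ss}, and local minimality in \cite{kkl,pk}. Separating light from heavy local views is common, see \cite{lz}. Erasure correction in tensor codes is standard, and Ben-Sasson and Sudan \cite{bs} used it to test products of three or more codes of large distance. Our contribution is to add a third column to the left-right construction, and to show that the resulting majority vote replaces both robustness and lossless expansion.

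\subsection{Outline}

Section~\ref{sec:preliminary} fixes the definitions. Section~\ref{sec:main} builds the codes and proves the theorem. The appendices contain the proofs of all lemmas, with the key argument in Appendix~\ref{app:key}.

\section{Preliminary}
\label{sec:preliminary}

\subsection{Classical error correcting codes}

All codes are binary and linear. We write $|x|$ for the Hamming weight and $d(x,C)=\min_{u\in C}|x-u|$. A code has parameters $[n,k,d]$ if it has length $n$ and dimension $k$, and its lightest nonzero word has weight $d$. We use the same strong notion of testability as \cite{lh}.

\begin{definition}[Locally testable code]
A code $C\subseteq\FF_2^n$ is $(w,s)$-locally testable if it is the kernel of a matrix $H\in\FF_2^{m\times n}$ whose checks each involve at most $w$ bits, and every $x\in\FF_2^n$ satisfies
\begin{equation}
  \frac{|Hx|}{m}\ge s\,\frac{d(x,C)}{n}.
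\end{equation}
\end{definition}

\subsection{Cayley expanders}

Any explicit family of bounded-degree Cayley expanders would serve. For concreteness, we take the $6$-regular non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak.

\begin{theorem}[\cite{lps}]\label{thm:lps}
Let $\ell\equiv1\pmod{20}$ be prime and let $G=\mathrm{PSL}_2(\FF_\ell)$. There is a set $S=S^{-1}\subseteq G$ of size $6$, computable in time polynomial in $\ell$, such that the operator
\[
  (Mf)(g)=\frac16\sum_{\sigma\in S}f(\sigma g)
\]
satisfies $\|Mf\|_2^2\le\frac59\|f\|_2^2$ for all $f\in\RR^G$ with $\sum_g f(g)=0$.
\end{theorem}

We use expansion in the following form. Repeated members of a multiset are always treated as different indices.

\begin{definition}[Expanding multiset]\label{def:expanding}
A multiset $A$ of elements of a finite group $G$ is $\epsilon$-expanding if, for every $Z\subseteq G$ with $|Z|\le\epsilon|G|/2$,
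\begin{equation}\label{eq:expanding}
  \#\{(a,a',g)\in A^2\times G: ag,a'g\in Z\}\le\epsilon|A|^2|Z|,
\end{equation}
and the same bound holds with $ga,ga'$ in place of $ag,a'g$.
\end{definition}

\subsection{Balanced product construction}
\label{sec:product}

Let $A$ and $B$ be multisets in $G$, and put $p=|A|^3$ and $q=|B|^2$. The set of \emph{bits} is the Cartesian product
\[
  V=A^3\times G\times B^2 .
\]
We write a bit as $(a,g,b)$, with $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2)$.

\begin{definition}[Rows, columns and grids]
For $i\in\{1,2,3\}$, $j\in\{1,2\}$ and $h\in G$, let
\begin{align*}
  \row_j(a,h)&=\{(a,\,hb_j^{-1},\,b): b\in B^2\},\\
  \col_i(h,b)&=\{(a,\,a_i^{-1}h,\,b): a\in A^3\},\\
  \grd_{ij}(h)&=\{(a,\,a_i^{-1}hb_j^{-1},\,b): a\in A^3,\ b\in B^2\}.
\end{align*}
A line is a row or a column. Lines and grids are counted by their labels, and the subscript is called the type.
\end{definition}

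A row has $q$ bits indexed by $b$, and a column has $p$ bits indexed by $a$. We view $\grd_{ij}(h)$ as a $p\times q$ matrix indexed by $(a,b)$. Its $a$-th row is $\row_j(a,a_i^{-1}h)$ and its $b$-th column is $\col_i(hb_j^{-1},b)$, with matching indexing. We say that these lines \emph{lie in} the grid. This gives the following incidences.
\begin{itemize}
  \item $\row_j(a,h)$ lies in three grids, namely $\grd_{ij}(a_ih)$ for $i=1,2,3$.
  \item $\col_i(h,b)$ lies in two grids, namely $\grd_{ij}(hb_j)$ for $j=1,2$.
  \item A bit belongs to exactly one row, one column and one grid of each type (Figure~\ref{fig:bit}).
\end{itemize}
This structure is the balanced product \cite{be} of a $3$-partite hypergraph and a bipartite graph. We will only use the explicit description above.

\begin{figure}
\[
\begin{array}{c|cc}
 & \row_1(a,gb_1) & \row_2(a,gb_2)\\ \hline
\col_1(a_1g,b) & \grd_{11}(a_1gb_1) & \grd_{12}(a_1gb_2)\\
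\col_2(a_2g,b) & \grd_{21}(a_2gb_1) & \grd_{22}(a_2gb_2)\\
\col_3(a_3g,b) & \grd_{31}(a_3gb_1) & \grd_{32}(a_3gb_2)
\end{array}
\]
\caption{The two rows, three columns and six grids through the bit $(a,g,b)$.}
\label{fig:bit}
\end{figure}

\section{Main Result: A Simple Family of LTCs}
\label{sec:main}

\begin{theorem}[LTC]\label{thm:LTC}
Let $0<r<1$. There are constants $\delta,s>0$ and $w\in\NN$, and an explicit infinite family of binary linear codes of unbounded length, such that every code in the family is $(w,s)$-locally testable and has parameters $[n,k,d]$ with $k\ge rn$ and $d\ge\delta n$.
\end{theorem}

The codes are defined in Section~\ref{sec:construction}, and their properties are checked in Section~\ref{sec:proof}.

\subsection{Construction of LTCs}
\label{sec:construction}

Let $\ent$ be the binary entropy function. Fix $0<\gamma\le1/4$ with $\ent(2\gamma)\le(1-r)/5$, and put $\epsilon=\gamma/25$. For each group $G$ in Theorem~\ref{thm:lps}, we proceed as follows.
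\begin{itemize}
  \item Take an $\epsilon$-expanding multiset $A$ and put $p=|A|^3$. Then take an $(\epsilon/p)$-expanding multiset $B$ and put $q=|B|^2$. Both are powers of $S$, given by Lemma~\ref{lem:power} in Appendix~\ref{app:construction}. Their sizes depend only on $r$, and $p\ge2/\epsilon$.
  \item Take any base codes $C_A\subseteq\FF_2^p$ and $C_B\subseteq\FF_2^q$ with relative distance greater than $2\gamma$ and rate at least $1-(1-r)/5$. They exist by Lemma~\ref{lem:gv} in Appendix~\ref{app:construction}. Index their coordinates by $A^3$ and $B^2$, and fix parity-check matrices $H_A$ and $H_B$ with linearly independent checks.
  \item Let $C$ consist of the words $x\in\FF_2^V$ whose restriction to every column is in $C_A$ and whose restriction to every row is in $C_B$. Its parity-check matrix $H$ applies $H_A$ to each column and $H_B$ to each row.
\end{itemize}

The analysis uses three terms. A set of grids is \emph{small} if it has at most $c|G|$ members, where $c=\epsilon/(2p)$. A line is \emph{bad} for a word $x$ if the restriction of $x$ to it is not in the corresponding base code. Finally, $x$ is \emph{locally minimal} if no single bit flip decreases
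\begin{equation}
  \Phi(x)=\sum_{\text{columns }L}d(x|_L,C_A).
\end{equation}
Note that rows do not contribute to $\Phi$.

\subsection{Proof of Theorem~\ref{thm:LTC}}
\label{sec:proof}

\begin{proof}[Proof of unbounded length and explicitness]
The length is $n=pq|G|$, and there are infinitely many primes $\ell\equiv1\pmod{20}$. The base codes do not depend on $\ell$ and are found once by exhaustive search. After that, $H$ can be written down in time polynomial in $n$.
\end{proof}

\begin{proof}[Proof of constant rate]
There are $3n/p$ columns with at most $(1-r)p/5$ checks each, and $2n/q$ rows with at most $(1-r)q/5$ checks each. So the number of checks is $m\le(1-r)n$, and $k\ge rn$. Also $m\ge1$, because $C_A$ has distance greater than $2\gamma p>1$.
\end{proof}

\begin{proof}[Proof of linear distance]
Let $0\ne x\in C$, and let $U$ be the set of grids on which $x$ is nonzero. A grid in $U$ has a nonzero column, and hence more than $2\gamma p$ nonzero rows. A nonzero row lies in three grids, all of them in $U$. So more than $2\gamma p|U|/3>6\epsilon p|U|$ rows lie in at least two grids of $U$. By Lemma~\ref{lem:lines} in Appendix~\ref{app:technical}, $U$ is not small. Each bit is in six grids, so $|x|\ge|U|/6>c|G|/6$. We may take $\delta=c/(6pq)$.
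\end{proof}

\begin{proof}[Proof of locality]
Every check is supported on a line, so we may take $w=\max(p,q)$. In addition, every bit takes part in at most $3p+2q$ checks.
\end{proof}

\begin{proof}[Proof of constant soundness]
Let $x\in\FF_2^V$ and $\tau=|Hx|$. At most $\tau$ lines are bad for $x$, so $\Phi(x)\le p\tau$. Flip one bit at a time for as long as some flip decreases $\Phi$. After at most $p\tau$ flips, we reach a locally minimal word $y$.

A grid with a bad line for $y$ either has a bad line for $x$ or contains a flipped bit. So there are at most $3\tau+6p\tau\le9p\tau$ such grids. If $9p\tau\le c|G|$, they form a small set, and Lemma~\ref{lem:key} in Appendix~\ref{app:key} gives $y\in C$. In this case $d(x,C)\le p\tau$. Otherwise,
\[
  d(x,C)\le n=pq|G|<9p^2q\tau/c .
\]
In both cases $|Hx|\ge s\,d(x,C)$ with $s=c/(9p^2q)$. Since $m\le n$, the code is $(w,s)$-locally testable.
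\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\subsection{Summary}

We obtained explicit $c^3$-LTCs of every rate below $1$ from the same ingredients as the spectral expander codes of \cite{ss}, namely Cayley expanders and base codes with good rate and distance.

\subsection{Discussion}

With $A^2$ in place of $A^3$, our code becomes a four-partite version of the code of \cite{dellm}. Bits, lines and grids are then its squares, edges and vertices. The proofs in \cite{dellm,lz} change a whole local view at each step, and robustness of $C_A\otimes C_B$ is what guarantees that some change makes progress. We change a single bit, and progress comes from two columns outvoting the third. The tensor code is used only in grids with few bad lines, where erasure correction is enough. The other grids are simply counted.

As in \cite{lh}, soundness reduces to a statement about small locally minimal configurations. There the statement is proved by counting unique neighbors and bounding squares through majorization, and the graphs come from an equivariant form of \cite{crvw}. In \cite{clrtt} it is proved by decomposing a cochain into pieces supported on links, again under lossless expansion. Here it takes the four inequalities \eqref{eq:rows}--\eqref{eq:count}, and the graphs are powers of a single Cayley graph.

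\subsection{Future work}

We have not tried to optimize the constants, and choosing $B$ after $A$ makes the locality large. It would be useful to know whether a similar argument works with $A=B$. Another question is whether extra local views can remove the robustness assumption from quantum Tanner codes \cite{lz}.

\appendices

\section{Construction of LTCs}
\label{app:construction}

The two facts used in the construction are standard. We include their proofs.

\begin{lemma}[Powering]\label{lem:power}
Let $G,S$ be as in Theorem~\ref{thm:lps}, let $0<\eta<1$, and let $t$ be the least integer with $(5/9)^t\le\eta/2$. The multiset $A$ of all products of $t$ elements of $S$ is $\eta$-expanding. Its size is $6^t\ge2/\eta$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:expanding} equals $|A|^2\|M^t1_Z\|_2^2$. Split $1_Z$ into a constant function and a function with sum zero. These parts are orthogonal, and $M$ fixes constants and preserves sums. So, for $|Z|\le\eta|G|/2$,
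\[
  \|M^t1_Z\|_2^2\le\frac{|Z|^2}{|G|}+\Bigl(\frac59\Bigr)^t|Z|\le\eta|Z| .
\]
Since $A=A^{-1}$ as a multiset, the bound for right multiplication follows by applying this to $Z^{-1}$. Finally, $6^t\ge(9/5)^t\ge2/\eta$.
\end{proof}

\begin{lemma}[Gilbert--Varshamov]\label{lem:gv}
For $0<\gamma\le1/4$ and every $N\ge1$, there is a code in $\FF_2^N$ of codimension at most $\ent(2\gamma)N$ whose nonzero words all have weight greater than $2\gamma N$.
\end{lemma}

\begin{proof}
Take a maximal subspace with the stated weight property. Every coset contains a vector of weight at most $2\gamma N$, since otherwise the coset could be added to the subspace. There are at most $2^{\ent(2\gamma)N}$ such vectors.
\end{proof}

\section{Technical lemma for Theorem~\ref{thm:LTC}}
\label{app:technical}

Expansion enters the analysis only through the next lemma.

\begin{lemma}[Small sets of grids share few lines]\label{lem:lines}
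Let $U$ be a small set of grids. At most $6\epsilon p|U|$ rows, and at most $3\epsilon q|U|/p$ columns, lie in two or more grids of $U$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $h\in G$ such that $\grd_{ij}(h)\in U$ for some $i,j$. Then $|Z|\le|U|\le\epsilon|G|/(2p)$, so Definition~\ref{def:expanding} applies to $Z$ for both $A$ and $B$.

If $\row_j(a,h)$ lies in two grids of $U$, then $a_ih,a_{i'}h\in Z$ for some $i<i'$. There are $6$ choices of $(j,i,i')$, at most $\epsilon|A|^2|Z|$ choices of $(a_i,a_{i'},h)$, and $|A|$ choices of the remaining entry of $a$.

If $\col_i(h,b)$ lies in two grids of $U$, then $hb_1,hb_2\in Z$. There are $3$ choices of $i$ and at most $(\epsilon/p)q|Z|$ choices of $(h,b)$.
\end{proof}

\section{Proof of the small set lemma}
\label{app:key}

It remains to prove the statement used for soundness.

\begin{lemma}[Small set lemma]\label{lem:key}
Let $x$ be locally minimal, and let $W$ be the set of grids that have a bad line for $x$. If $W$ is small, then $x\in C$.
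\end{lemma}

Fix a locally minimal word $x$. Call a grid \emph{light} if it has at most $\gamma p$ bad rows and at most $\gamma q$ bad columns, and \emph{heavy} otherwise.

\subsection{Lemmas for light grids}

\begin{lemma}[Erasure correction]\label{lem:erasure}
Let $X$ be the restriction of $x$ to a light grid, and let $I$ and $J$ index its bad rows and bad columns. There is a matrix $Y$, with all rows in $C_B$ and all columns in $C_A$, that agrees with $X$ outside $I\times J$. Consequently:
\begin{enumerate}
  \item[(a)] a light grid with a bad line has a bad row;
  \item[(b)] each line of $Y$ is the unique nearest base codeword to the corresponding line of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|I|$ is less than the distance of $C_A$, a word of $C_A$ is determined by its coordinates outside $I$. So there are $\theta_{\mu\nu}\in\FF_2$ such that
\[
  u_\mu=\sum_{\nu\notin I}\theta_{\mu\nu}u_\nu
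  \qquad\text{for all }u\in C_A,\ \mu\in I .
\]
Obtain $Y$ from $X$ by replacing each row $X_\mu$, $\mu\in I$, with $\sum_{\nu\notin I}\theta_{\mu\nu}X_\nu$. Then all rows of $Y$ are in $C_B$. The rows outside $I$ are unchanged. So are the columns outside $J$, because they are in $C_A$.

Each row of $H_AY$ is a sum of rows of $Y$, so it is in $C_B$. It vanishes outside $J$, and $|J|$ is less than the distance of $C_B$. Hence $H_AY=0$, that is, all columns of $Y$ are in $C_A$.

For (a), if $I=\emptyset$, then $X=Y$ has no bad line. For (b), $X$ and $Y$ differ on at most a $\gamma$ fraction of any line, and the base codes have relative distance greater than $2\gamma$.
\end{proof}

\begin{lemma}[Two out of three]\label{lem:flip}
A bad row lies in at most one light grid.
\end{lemma}

\begin{proof}
Suppose that a bad row lies in two light grids. By Lemma~\ref{lem:erasure}(b), it has a unique nearest codeword. Let $v$ be a bit at which the row differs from that codeword. In each of the two grids, $Y$ differs from $X$ at $v$. So, again by (b), the column through $v$ in that grid differs at $v$ from its own nearest codeword.

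These two columns have different types, so they are two of the three columns through $v$. Flipping $v$ lowers each of their distances to $C_A$ by $1$, and raises that of the third column by at most $1$. Thus $\Phi$ decreases, which contradicts local minimality.
\end{proof}

\subsection{Counting heavy grids}

The plan is to bound the number of bad lines by the number of heavy grids. The bound is so strong that there are too few bad lines to make those grids heavy.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $U$ be the set of heavy grids. It is small because $U\subseteq W$. Let $R$ and $K$ be the total numbers of bad rows and bad columns.

By Lemma~\ref{lem:flip}, at least two of the three grids of a bad row are in $U$. So Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:rows}
  R\le6\epsilon p|U| .
\end{equation}
Every light grid in $W$ has a bad row by Lemma~\ref{lem:erasure}(a), and no two light grids share a bad row by Lemma~\ref{lem:flip}. Since $6\epsilon\le1/2$ and $p\ge2$, we get
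\begin{equation}\label{eq:grids}
  |W|\le|U|+R\le p|U| .
\end{equation}
Both grids of a bad column are in $W$. So Lemma~\ref{lem:lines}, applied to $W$, gives
\begin{equation}\label{eq:columns}
  K\le3\epsilon q|W|/p\le3\epsilon q|U| .
\end{equation}
Now sum, over all grids, the fraction of bad rows plus the fraction of bad columns. A heavy grid contributes more than $\gamma$. Each row is counted three times and each column twice. Therefore
\begin{equation}\label{eq:count}
  \gamma|U|\le\frac{3R}{p}+\frac{2K}{q}\le24\epsilon|U| .
\end{equation}
As $\gamma=25\epsilon$, the set $U$ is empty. By \eqref{eq:rows} and \eqref{eq:columns}, no line is bad, so $x\in C$.
\end{proof}

\begin{remark}
The construction is asymmetric in two ways. The third column provides the majority in Lemma~\ref{lem:flip} and the two heavy grids in \eqref{eq:rows}. The stronger expansion of $B$ absorbs the factor $p$ lost in \eqref{eq:grids}. The latter choice plays the role of the condition $w_\uparrow\epsilon_\rightarrow\le\epsilon$ in \cite{lh}.
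\end{remark}

\end{document}
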